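# Kakeya's conjecture on power sums and a converse to Jacobi inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the 1920s Kakeya proved that $n$ power sums in $n$ variables generate the field of symmetric rational functions if their exponents are the gaps of a numerical semigroup. We prove the conjectured converse, and we solve the problem over every field. The proof treats the power sum map as a candidate Abel map and studies its tangent map by residues. The same method shows that if the $n$-th symmetric power of a complex curve maps birationally, by addition, to a commutative algebraic group, then the group is the generalized Jacobian of a singular model of the curve and the map is its Abel map.

## 1. Introduction

Let $k$ be a field and put $N_a=x_1^a+\dots+x_n^a$. A set $A$ of $n$ positive integers is *fundamental over $k$* if
$$k(N_a: a\in A)=k(x_1,\dots,x_n)^{S_n}.$$
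A finite set $A$ of positive integers is a *gap set* if $\mathbb Z_{\ge0}\setminus A$ is closed under addition. Equivalently,
$$a\in A,\quad 0<s<a,\quad s\notin A\quad\Longrightarrow\quad a-s\in A. \tag{1}$$

### Previous results

In characteristic zero, $\{1,\dots,n\}$ is fundamental by Newton's identities. Borchardt [Bo] proved the same for $\{1,3,\dots,2n-1\}$, and Vahlen [Va] for the first $n$ non-multiples of a fixed integer greater than one. Kakeya [Ka] proved that every gap set is fundamental; see also [Fo]. The converse is known as Kakeya's conjecture on power sums. To my knowledge it has remained open for general $n$.

For $n=2$ the converse follows from the formula of Mead and Stein [MS] for the degree of the field extension. Monge [Mo] extended that formula to positive characteristic. Already for $n=3$ the degree is much harder to compute, and [MSW] gives a conjectural description of it. Dvornicich and Zannier [DZ] settled the companion problem for $n+1$ power sums in characteristic zero: they generate the field exactly when their exponents have greatest common divisor $1$. In characteristic $p$, Schönhage [Sc] proved that the first $n$ integers prime to $p$ form a fundamental set; see also [dV].

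### New results

**Theorem A.** *Let $k$ be any field. A set $A$ of $n$ positive integers is fundamental over $k$ if and only if $A$ is a gap set and no element of $A$ is zero in $k$.*

In characteristic zero, the "only if" part is Kakeya's conjecture. By (1), a gap set with $n$ elements has $\max A\le 2n-1$. So for each $n$ there are only finitely many fundamental sets. In characteristic zero they are counted by the numerical semigroups of genus $n$.

For an integral projective curve $Y$, write $J_Y=\operatorname{Pic}^0(Y)$. The *Abel map* of $Y$ is $x\mapsto\mathcal O_Y(x-x_0)$, defined on the smooth locus, where $x_0$ is a fixed smooth point.

**Theorem B.** *Let $C$ be a smooth connected projective complex curve, and let $G$ be a connected commutative complex algebraic group of dimension $n\ge1$. Let $\alpha:C\dashrightarrow G$ be a rational map with domain of definition $U$. The following are equivalent.*

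1. *The sum map $\alpha_n:U^{(n)}\to G$, $\ x_1+\dots+x_n\mapsto\sum\alpha(x_i)$, is birational.*
2. *There are an integral projective curve $Y$ with normalization $C$ and an isomorphism $J_Y\cong G$ under which $\alpha$ is a translate of the Abel map of $Y$.*

The implication 2 ⇒ 1 is Jacobi inversion, in the form due to Rosenlicht [Ro]. The converse is easy when $G$ is an abelian variety, since $Y$ must then be $C$. The new case is that of non-complete $G$, where $Y$ has to be constructed. The result is in the spirit of the Matsusaka–Ran criterion [Ra], but it needs no polarization or compactification.

**Corollary C.** *Let $f_1,\dots,f_n\in\mathbb C(t)$, and let $S\subset\mathbb P^1$ be the set of their poles. The $n$ sums $\sum_i f_j(x_i)$ generate $\mathbb C(x_1,\dots,x_n)^{S_n}$ if and only if $df_1,\dots,df_n$ are linearly independent over $\mathbb C$ and*
$$\Big\{f\in\mathbb C(t)\text{ regular along }S:\ \sum_{s\in S}\operatorname{Res}_s f\,df_j=0\text{ for all }j\Big\}$$
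*is closed under multiplication. In particular, for a set $A$ of $n$ nonzero integers, the $N_a$ with $a\in A$ generate this field if and only if $A\cap\mathbb Z_{>0}$ and $(-A)\cap\mathbb Z_{>0}$ are both gap sets.*

### The method

The starting point is the work of Nagy and Némethi [NN] on Abel maps of surface singularities. Their Abel maps take values in affine spaces, and they compute the tangent maps by residues of differential forms [NN, §§7, 10]. They also observe that irreducibility of the fibres of the sum maps is a strong rigidity condition. For example, it shows that $t\mapsto(t,t^4)$ is not an Abel map [NN, §6.1]. We show that this rigidity characterizes Abel maps of curves.

A birational sum map must contract its ramification locus. Differentiating twice along the contracted curves shows that a certain space of linear relations is totally isotropic. Residue duality turns this isotropy into closure under multiplication, which produces the semigroup, or more generally the singular curve.

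The view of power sums indexed by gaps as a degenerate Abel map appears in [BEL]. Differentiating an Abel relation twice is a classical device in the theory of translation manifolds; see [Li].

## 2. Two lemmas

In this section $k$ is algebraically closed. We use Zariski's main theorem in the following form [Mu, III.9]: a birational morphism to a normal variety is an open immersion near every point that is isolated in its fibre.

**Lemma 1.** *Let $f:X'\to X\to M$ be the composite of an étale morphism and a birational morphism, where all three varieties are smooth and irreducible of dimension $n$.*

*(a) If $df_x$ has rank $n-1$, then near $x$ the fibre of $f$ through $x$ is a smooth curve with tangent line $\ker df_x$.*

*(b) There is no nonempty smooth locally closed hypersurface $H\subset X'$ such that, for all $x\in H$, the map $df_x$ is singular but is injective on $T_xH$.*

*Proof.* (a) If $x$ were isolated in its fibre, $f$ would be étale at $x$ by Zariski's main theorem. So the fibre has dimension at least $1$ at $x$. Its Zariski tangent space is the line $\ker df_x$, so it is a smooth curve there.

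(b) The locus $\Sigma$ where $df$ is singular is a proper closed subset containing $H$. So there is a point $x\in H$ near which $\Sigma=H$ as sets. At $x$ the rank is $n-1$. The curve given by (a) lies in $\Sigma$, because $df$ kills its tangent vectors. It therefore lies in $H$ near $x$. Hence $\ker df_x\subset T_xH$, a contradiction. ∎

Let $(u_z)_{z\in Z}$ be a finite family of vectors, and let
$$R=\Big\{v\in k^Z:\sum_z v_zu_z=0\Big\}$$
be its space of relations. Call $I\subset Z$ a *basis* if $(u_z)_{z\in I}$ is a basis of the span of the family. For a basis $I$ and $e\in Z\setminus I$, let $v^{I,e}$ be the unique relation supported on $I\cup\{e\}$ whose $e$-coordinate is $1$.

**Lemma 2.** *Assume $\operatorname{char}k\ne2$. Let $\beta(v,w)=\sum_z q_zv_zw_z$ with $q_z\in k$. If $\beta(v^{I,e},v^{I,e})=0$ for all $I$ and $e$, then $\beta$ vanishes on $R\times R$. Consequently, for each $v\in R$ there is a linear form $\ell$ with $\ell(u_z)=q_zv_z$ for all $z\in Z$.*

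*Proof.* Fix a basis $I$. The relations $v^{I,e}$ span $R$. So it suffices to show that $v=v^{I,e}$ and $w=v^{I,e'}$ are orthogonal when $e\ne e'$. This is clear if their supports are disjoint.

Otherwise choose $i\in I$ with $v_iw_i\ne0$, and put $\lambda=v_i/w_i$. Then $I'=(I\setminus\{i\})\cup\{e'\}$ is a basis, and $v-\lambda w=v^{I',e}$. Hence
$$0=\beta(v-\lambda w,v-\lambda w)=-2\lambda\,\beta(v,w),$$
so $\beta(v,w)=0$.

For the last assertion, the assignment $u_z\mapsto q_zv_z$ respects every relation in $R$, so it extends to a linear form. ∎

## 3. Proof of Theorem A

Equality of the two fields can be tested after the faithfully flat extension $\otimes_k\bar k$. So we assume that $k$ is algebraically closed.

Let $X=\operatorname{Spec}k[x_1,\dots,x_n]^{S_n}$ be the affine space of monic polynomials of degree $n$. Then $A$ is fundamental exactly when
$$\Phi=(N_a)_{a\in A}:X\to\mathbb A^n$$
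is birational.

Multiplication of monic polynomials of fixed degrees is étale wherever the factors $F_i$ are pairwise coprime. Indeed, if $\sum_i\dot F_i\prod_{j\neq i}F_j=0$ with $\deg\dot F_i<\deg F_i$, then $F_i$ divides $\dot F_i$, so $\dot F_i=0$. In particular, $x_1,\dots,x_n$ are étale coordinates on $X$ where they are distinct. In these coordinates the columns of $d\Phi$ are $\kappa(x_1),\dots,\kappa(x_n)$, where
$$\kappa(t)=(a\,t^{a-1})_{a\in A}.$$

For distinct exponents $b_1,\dots,b_r$, the determinant $\det(t_i^{b_j})$ is a nonzero polynomial in every characteristic, because its terms are distinct monomials. So if no element of $A$ is zero in $k$, the values of $\kappa$ at $r\le n$ general points are linearly independent.

### 3.1. Sufficiency

In characteristic zero this is Kakeya's theorem. We give a proof valid in every characteristic.

Let $A$ be a gap set with no element equal to zero in $k$. Then $\Phi$ is generically étale, so it suffices to prove that it is generically injective.

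Let $x\in k^n$ have distinct nonzero coordinates, with $\det(x_i^a)_{i,a}\ne0$. Suppose $y\in k^n$ satisfies $N_a(y)=N_a(x)$ for all $a\in A$. Put
$$f(T)=\prod_i\frac{1-y_iT}{1-x_iT}=\sum_{m\ge0}f_mT^m,\qquad c_m=N_m(x)-N_m(y).$$
Then $Tf'/f=\sum_{m\geq1} c_mT^m$, so
$$af_a=\sum_{m=1}^ac_mf_{a-m}.$$
Let $a\in A$. In each term, either $m\in A$, so that $c_m=0$, or $a-m\in A$. By induction, $f_a=0$ for all $a\in A$.

Now write $f=c+\sum_i r_i/(1-x_iT)$. Then $\sum_i r_ix_i^a=0$ for all $a\in A$, so every $r_i$ is zero. Thus $f=1$, and $y$ is a permutation of $x$.

### 3.2. Necessity: first reductions

From now on, assume that $\Phi$ is birational. If $n=1$, then clearly $A=\{1\}$, so assume $n\ge2$.

Since $d\Phi$ is generically invertible, no element of $A$ is zero in $k$.

Next, $1\in A$. Otherwise $\kappa(0)=0$. At a general point of the hypersurface $x_1=0$, the differential $d\Phi$ would then be singular but injective on the tangent space of the hypersurface. This contradicts Lemma 1(b).

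### 3.3. The main case

Assume that $a-1\ne0$ in $k$ for some $a\in A$. This always holds in characteristic zero. It implies $\operatorname{char}k\neq2$, since also $a\ne0$ in $k$.

Let $V$ be the span of the monomials $t^{a-1}$ with $a\in A$, and put $d=\max A-1$. The polynomial $h_0=\sum_{a\in A,\,a>1}t^{a-1}$ has nonzero derivative, so it has finitely many critical values. Choose $c\in k$ such that
$$h=h_0+c\in V$$
has $d$ distinct roots, and let $Z$ be the set of these roots.

The linear forms in $\kappa(t)$ are exactly the elements of $V$. An element of $V$ that vanishes on $Z$ is a scalar multiple of $h$. So the vectors $u_z=\kappa(z)$, for $z\in Z$, span a space of dimension $n-1$. Their space of relations is
$$R=\Big\{v\in k^Z:\ \sum_z v_zz^{a-1}=0\ \text{ for all }a\in A\Big\}.$$

**Step 1: isotropy.** Let $I\subset Z$ be a basis and let $e\in Z\setminus I$. Put $D=I\cup\{e\}$ and $v=v^{I,e}$. The set $D$ consists of $n$ distinct points. At the corresponding point of $X$, the differential $d\Phi$ has rank $n-1$, and its kernel is spanned by $v$.

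By Lemma 1(a), there are power series
$$x_z(\varepsilon)=z+v_z\varepsilon+O(\varepsilon^2)\qquad(z\in D)$$
such that $\sum_{z\in D}x_z(\varepsilon)^a$ is constant for every $a\in A$.

Let $F$ be the linear combination of the $t^a$, $a\in A$, with $F'=h$. Then $\sum_{z\in D} F(x_z(\varepsilon))$ is constant. Since $F'(z)=0$,
$$F(x_z(\varepsilon))=F(z)+\tfrac12h'(z)v_z^2\,\varepsilon^2+O(\varepsilon^3).$$
Therefore $\sum_z h'(z)v_z^2=0$. Lemma 2, with $q_z=h'(z)$, now gives:
$$\text{for every }v\in R\text{ there is }g_1\in V\text{ with }g_1(z)=h'(z)v_z\text{ for all }z\in Z. \tag{2}$$

**Step 2: residues.** Let $s$ be a positive integer not in $A$. Divide $h$ by $t^s$:
$$h=t^sg+r,\qquad g=\sum_{a\in A,\ a>s}t^{a-s-1}.$$
Since $s\notin A$, the monomial $t^{s-1}$ does not occur in $h$. So $\deg r\le s-2$, and the expansion of $g/h$ at infinity is
$$\frac gh=t^{-s}-\frac r{t^sh}=t^{-s}+O(t^{-d-2}).$$
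On the other hand, put $v_z=g(z)/h'(z)$. As $\deg g<d$, partial fractions give
$$\frac gh=\sum_{z\in Z}\frac{v_z}{t-z}=\sum_{m\ge1}\Big(\sum_z v_zz^{m-1}\Big)t^{-m}.$$
Every $a\in A$ satisfies $a\le d+1$ and $a\ne s$. Comparing the coefficients of $t^{-a}$ therefore shows that $v\in R$.

By (2), $g$ agrees on $Z$ with some $g_1\in V$. The difference $g-g_1$ has degree at most $d$, so it is a scalar multiple of $h$. Hence $g\in V$.

Reading off the monomials of $g$, we get $a-s\in A$ for every $a\in A$ with $a>s$. This is (1), so $A$ is a gap set. This proves Kakeya's conjecture.

It remains to treat the case where $\operatorname{char}k=p>0$ and $a\equiv1\pmod p$ for all $a\in A$.

### 3.4. The remaining case, for odd $p$

Use the coordinates $(y,\delta,x_3,\dots,x_n)$ given by the factorization
$$\big((T-y)^2-\delta\big)\prod_{i\ge3}(T-x_i).$$
They are étale where the factors are pairwise coprime. In these coordinates,
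$$N_a=2y^a+a(a-1)y^{a-2}\delta+O(\delta^2)+\sum_{i\ge3}x_i^a,$$
and $a(a-1)=0$ in $k$.

So along $\delta=0$, the differential $d\Phi$ kills $\partial/\partial\delta$. It sends the other coordinate vectors to $2\kappa(y),\kappa(x_3),\dots,\kappa(x_n)$, which are independent at a general point. This contradicts Lemma 1(b), so this case does not occur.

### 3.5. The remaining case, for $p=2$

Write $A=\{2b+1:b\in B\}$, where $0\in B$. We show that $B=\{0,\dots,n-1\}$. Then $A=\{1,3,\dots,2n-1\}$, which is a gap set.

Put $\sigma=x_1+x_2$, $\tau=x_1x_2$ and $L=k(x_3,\dots,x_n)$. The field $K$ of symmetric functions lies in $L(\sigma,\tau)$. Let $\nu$ be the $\sigma$-adic valuation of $L(\sigma,\tau)$, and let $\bar K\subset L(\tau)$ be the residue field of $\nu|_K$. We examine $\bar K$ in two ways.

*First, $\tau\in\bar K$.* The field $\bar K$ contains the coefficients of $E(T)=(T^2+\tau)Q(T)$, where $Q=\prod_{i\ge3}(T-x_i)$. We have $E'=(T^2+\tau)Q'$ and $\gcd(Q,Q')=1$. So $T^2+\tau=\gcd(E,E')$ has its coefficients in $\bar K$.

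*Second, we use $K=k(N_a:a\in A)$.* For $a=2b+1$ we have $x_1^a+x_2^a=\sigma\sum_{i+j=2b}x_1^ix_2^j$. Therefore
$$N_a=w_a+\sigma\tau^b+O(\sigma^2),\qquad w_a=\sum_{i\ge3}x_i^a.$$

Let $\mathfrak p$ be the ideal of the polynomial ring $k[N_a:a\in A]$ consisting of the polynomials that vanish at $w=(w_a)$. It is a prime of height $2$, because $\kappa(x_3),\dots,\kappa(x_n)$ are independent. Let $\mathcal O$ be the localization at $\mathfrak p$. Choose $f_1,f_2\in\mathfrak p$ generating the maximal ideal of this regular local ring.

The variety defined by $\mathfrak p$ is generically smooth, so the gradients of $f_1$ and $f_2$ at $w$ are linearly independent over $L$. By Taylor's formula,
$$f_j=\sigma g_j(\tau)+O(\sigma^2),\qquad g_j(\tau)=\sum_{b\in B}\frac{\partial f_j}{\partial N_{2b+1}}(w)\,\tau^b.$$
Thus $g_1,g_2\in L[\tau]$ are linearly independent over $L$, and $\rho=g_1/g_2$ is transcendental over $L$. Differentiating the identity $f_j(w)=0$ with respect to $x_i$ gives
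$$g_j(x_i^2)=0\qquad(3\le i\le n). \tag{3}$$

Every nonzero $f\in\mathcal O$ can be written as a form of some degree $m\geq 0$ in $f_1,f_2$, with coefficients in $\mathcal O$ that are not all in the maximal ideal. The residue of $f/f_2^m$ is then a nonzero polynomial over $L$ evaluated at $\rho$, so it is nonzero. Hence $\nu(f)=m$. Since $K$ is the fraction field of $\mathcal O$, it follows that $\bar K\subset L(\rho)$.

Combining the two observations gives $L(\rho)=L(\tau)$. So $\rho$ has degree one as a rational function of $\tau$. The $L$-span of $g_1,g_2$ therefore has a basis $g_0,\ \tau g_0$, where $g_0=\gcd(g_1,g_2)$.

All exponents that occur in $g_0$ thus lie in
$$B'=\{b\in B:b+1\in B\}.$$
By (3), $g_0(x_i^2)=0$ for $3\le i\le n$. If $|B'|\le n-2$, the matrix $(x_i^{2b})_{3\le i\le n,\ b\in B'}$ has independent columns, which forces $g_0=0$. Hence $|B'|\ge n-1$.

So every element of $B$ except the largest has its successor in $B$. As $0\in B$, we get $B=\{0,\dots,n-1\}$. Theorem A is proved. ∎

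## 4. Proof of Theorem B

We use the following standard facts on generalized Jacobians; see [Ro] and [Se, Chapters I and III–V]. For an effective divisor $\mathfrak m\neq0$ on $C$, let $I_{\mathfrak m}$ be its ideal in the semilocal ring of its support. Let $C_{\mathfrak m}$ be the curve obtained by replacing that support by one point with local ring $\mathbb C+I_{\mathfrak m}$. Put $C_0=C$.

**(R1)** Let $Y$ be an integral projective curve with normalization $C$ and arithmetic genus $\pi$. Then $\dim J_Y=\pi$, and the sum map $Y_{\rm reg}^{(\pi)}\to J_Y$ is birational. Pullback by the Abel map identifies the invariant 1-forms on $J_Y$ with $H^0(Y,\omega_Y)$. This is the space of rational forms $\eta$ on $C$ such that $\sum_{x\mapsto y}\operatorname{Res}_xf\eta=0$ for all $y\in Y$ and $f\in\mathcal O_{Y,y}$.

**(R2)** For every sufficiently large $\mathfrak m$ with support $C\setminus U$, the map $\alpha$ is, up to translation, the Abel map of $C_{\mathfrak m}$ followed by a homomorphism $J_{C_{\mathfrak m}}\to G$.

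**(R3)** A birational morphism $Y\to Y'$ of integral projective curves induces a surjection $J_{Y'}\to J_Y$ with connected kernel, compatible with the Abel maps.

The implication 2 ⇒ 1 is part of (R1). Assume now that $\alpha_n$ is birational.

Let $V$ be the space of pullbacks by $\alpha$ of the invariant 1-forms on $G$. Since $\alpha_n$ is dominant, $\dim V=n$. At a reduced divisor $D\in U^{(n)}$,
$$\ker d\alpha_n=\Big\{(v_x)\in\bigoplus_{x\in D}T_xC:\ \sum_x\eta(v_x)=0\text{ for all }\eta\in V\Big\}. \tag{4}$$

Let $g$ be the genus of $C$, and put $S=C\setminus U$. We first construct a curve $Y$ with $H^0(Y,\omega_Y)=V$.

If $S=\emptyset$, then $G$ is complete and birational to $C^{(n)}$. Comparing the spaces of holomorphic 1-forms gives $n=g$, so $Y=C$ works. In Steps 1–4, assume $S\ne\emptyset$.

**Step 1: $V$ has no base points.** The forms in $V$ have no common zero $x\in U$. Otherwise, by (4), a dense open subset of the hypersurface $x+U^{(n-1)}$ would contradict Lemma 1(b).

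Every $s\in S$ is a pole of some form in $V$. Otherwise the $\operatorname{Lie}(G)$-valued form $d\alpha$ would be holomorphic near $s$. Then $\alpha$, being a translate of $\exp\int d\alpha$, would have a limit in $G$ at $s$. The extension of $\alpha$ to a projective completion of $G$ would send $s$ into $G$, contradicting $s\notin U$.

Let $P$ be the smallest effective divisor with $V\subset H^0(\omega_C(P))$. We have shown that $P$ has support $S$ and that $V$ generates $\omega_C(P)$. By Bertini's theorem, a general $\omega\in V$ has divisor $Z-P$, where $Z\subset U$ is reduced and possibly empty. Fix such an $\omega$. A section of $\omega_C(P)$ that vanishes on $Z$ is a scalar multiple of $\omega$.

**Step 2: isotropy.** Choose a local coordinate $t_z$ centred at each $z\in Z$. For a form $\eta$ regular at $z$, let $\eta(z)$ be the value of $\eta/dt_z$ at $z$. Write
$$\omega=(q_zt_z+O(t_z^2))\,dt_z,\qquad q_z\ne0.$$
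The functionals $u_z:\eta\mapsto\eta(z)$ span a subspace of $V^*$ of dimension $n-1$. Let $R$ be their space of relations.

Take $v=v^{I,e}$ and $D=I\cup\{e\}$. By (4) and Lemma 1(a), the fibre of $\alpha_n$ through $D$ contains an arc $t_z(\varepsilon)=v_z\varepsilon+O(\varepsilon^2)$, $z\in D$. The pullbacks of $\omega$ along these $n$ paths sum to zero. The coefficient of $\varepsilon\,d\varepsilon$ in that sum is $\sum_z q_zv_z^2$, which therefore vanishes. Lemma 2 gives:
$$\text{for every }v\in R\text{ there is }\eta\in V\text{ with }\eta(z)=q_zv_z\text{ for all }z\in Z. \tag{5}$$

**Step 3: the annihilator of $V$ is a ring.** Let $\mathcal O_S$ be the ring of rational functions regular along $S$. Put
$$\langle f,\eta\rangle=\sum_{s\in S}\operatorname{Res}_sf\eta,\qquad \Lambda=\{f\in\mathcal O_S:\langle f,V\rangle=0\}.$$
The space $\Lambda$ contains $I_P$. It contains $1$ by the residue theorem.

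*Claim. If $\theta\in H^0(\omega_C(P))$ and $\theta/\omega\in\Lambda$, then $\theta\in V$.*

For $\eta\in V$, apply the residue theorem to $(\theta/\omega)\eta$. Its residues along $S$ sum to zero, so
$$\sum_{z\in Z}\frac{\theta(z)}{q_z}\,\eta(z)=0.$$
Thus $(\theta(z)/q_z)_z\in R$. By (5), $\theta$ agrees on $Z$ with an element of $V$. The difference is a scalar multiple of $\omega$, which proves the claim.

If $\theta$ is holomorphic on $C$, then $\theta/\omega\in I_P\subset\Lambda$. So the claim gives
$$H^0(\omega_C)\subset V. \tag{6}$$

Now let $f_1,f_2\in\Lambda$. The principal parts of $f_1\omega$ along $S$ are bounded by $P$ and have total residue zero. So there is $\theta\in H^0(\omega_C(P))$ such that $\theta-f_1\omega$ is regular along $S$. Then $\theta/\omega-f_1\in I_P$, so $\theta/\omega\in\Lambda$. By the claim, $\theta\in V$. Hence
$$\langle f_1f_2,\omega\rangle=\langle f_2,f_1\omega\rangle=\langle f_2,\theta\rangle=0.$$
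This holds for general $\omega\in V$, and hence for all $\omega\in V$. So $f_1f_2\in\Lambda$, and $\Lambda$ is a ring.

**Step 4: the curve.** The rings $\mathbb C+I_P\subset\Lambda\subset\mathcal O_S$ define finite birational morphisms $C\to Y\to C_P$. Here $Y$ is an integral projective curve that contains $U$ and has semilocal ring $\Lambda$ along $Y\setminus U$.

By (6), the subspace of $V$ that pairs trivially with $\mathcal O_S$ is $H^0(\omega_C)$. Therefore $\dim\mathcal O_S/\Lambda=n-g$, and $Y$ has arithmetic genus $g+(n-g)=n$.

The Artinian ring $\Lambda/I_P$ is the product of its localizations. So $\langle\Lambda,V\rangle=0$ implies the residue condition of (R1) at each point of $Y$ separately. Thus $V\subset H^0(Y,\omega_Y)$. Both spaces have dimension $n$, so they are equal.

**Step 5: the group.** Choose $\mathfrak m\ge P$ as in (R2), taking $\mathfrak m=0$ if $S=\emptyset$. By (R2) and (R3), we have homomorphisms
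$$\lambda_1:J_{C_{\mathfrak m}}\to G,\qquad\lambda_2:J_{C_{\mathfrak m}}\to J_Y.$$
Under (R1), both pull the invariant forms back isomorphically onto the same space $V$. So both are surjective, and their kernels have the same Lie algebra.

Since $\ker\lambda_2$ is connected, it is the identity component of $\ker\lambda_1$. Hence $\lambda_1=\lambda\circ\lambda_2$ for an isogeny $\lambda:J_Y\to G$. Up to translation, $\alpha$ is the Abel map of $Y$ followed by $\lambda$. By (R1),
$$\deg\alpha_n=\deg\lambda. \tag{7}$$
As $\alpha_n$ is birational, $\lambda$ is an isomorphism. ∎

## 5. Proof of Corollary C

Take $C=\mathbb P^1$, $G=\mathbb G_a^n$ and $\alpha=(f_1,\dots,f_n)$. Then $V$ is spanned by the $df_j$, and the space in the statement is $\Lambda$. If $\alpha_n$ is birational, then $\dim V=n$, and $\Lambda$ is a ring by Step 3.

Conversely, Steps 4 and 5, up to and including (7), use only three facts: $\dim V=n$, the inclusion (6), and that $\Lambda$ is a ring. Here (6) is trivial. The isogeny $\lambda$ has degree one because $\mathbb C^n$ is simply connected. So $\alpha_n$ is birational by (7).

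Finally, let the $f_j$ be the monomials $t^a$ with $a\in A$. Then $\Lambda$ consists of those $f\in\mathcal O_S$ such that

- the expansion of $f$ in $1/t$ at $\infty$ omits the exponents in $A\cap\mathbb Z_{>0}$, and
- the expansion of $f$ in $t$ at $0$ omits the exponents in $(-A)\cap\mathbb Z_{>0}$.

Finite jets at $0$ and $\infty$ can be prescribed independently. So $\Lambda$ is a ring exactly when both sets are gap sets. ∎
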